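\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\MS}{\mathrm{MSpin}}
\newcommand{\MH}{\mathrm{MSpin}^h}
\newcommand{\BH}{B\mathrm{Spin}^h}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\tko}{\widetilde{\mathrm{ko}}}
\newcommand{\ksp}{\mathrm{ksp}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\Oh}{\Omega^{h}}
\newcommand{\Os}{\Omega^{\mathrm{spin}}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cT}{\mathcal{T}}
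\newcommand{\cD}{\mathcal{D}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Spin$^h$ bordism over spin bordism]{The Integral Structure of Spin$^h$ Bordism as a Module over Spin Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills and Buchanan--McKean split the spin$^h$ bordism spectrum at the prime $2$. We prove a splitting that needs no localization and respects the action of $\MS$: the module $\MH$ is a wedge of suspensions of three finite indecomposable $\MS$-modules, with unique and explicit multiplicities. We also give manifolds that generate the integral spin$^h$ bordism groups in every dimension, and we determine these groups as a module over the spin bordism ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spin$^h$ structure on an oriented manifold $M$ is an oriented $3$-plane bundle $V$ together with a spin structure on $TM\oplus V$. The bordism groups $\Oh_*$ of such manifolds are the homotopy groups of a spectrum $\MH$, which is a module over $\MS$. Our goal is to determine this module.

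Write $\Z_2=\Z/2\Z$, and let $\tko$ be the fiber of the nontrivial map $\ko\to H\Z_2$. Mills \cite[Theorem 1.1]{Mills} proved that $\MH$ is $2$-locally a wedge of suspensions of $H\Z_2$, $\tko$ and $\ksp$. Buchanan and McKean \cite{BM} independently constructed such a splitting from characteristic classes. Both results are $2$-local, and both forget the action of $\MS$. With these three summands neither limitation can be removed (Proposition \ref{prop:nogo}). We remove both by changing the summands.

Let $A$ be the mod $2$ Steenrod algebra and $A(1)$ its subalgebra generated by $\Sq^1$ and $\Sq^2$. As in \cite{Mills}, $I$ is the augmentation ideal of $A(1)$, $I'=\Sigma^{-1}I$, and $K=A(1)/A(1)(\Sq^1,\Sq^2\Sq^1\Sq^2)$. Let $X_A$ be a finite $2$-torsion spectrum with mod $2$ cohomology $A(1)$ \cite{DM}. Let $X_I$ be the fiber of its bottom cell $S^0\to X_A$, and let $X_K=S^0\cup_\eta e^2\cup_2e^3$. The last two have cohomology $I'$ and $K$, and both become $S^0$ when $2$ is inverted. Put
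\[
W=\bigvee_{k\ge0}\Sigma^{8k}X_K\ \vee\ \bigvee_{k\ge0}\Sigma^{8k+4}X_I\ \vee\bigvee_{i,j\ge0}\Sigma^{9+8i+6j}X_A .
\]

\begin{theorem}\label{thm:split}
There is an equivalence of $\MS$-modules, without localization,
\[
\MH\simeq\MS\wedge W .
\]
Every $\MS$-module retract of $\MH$ is equivalent to $\MS\wedge W'$, where $W'$ is the wedge of some of the summands of $W$, with multiplicities determined by the retract. In particular, the summands of this splitting are indecomposable.
\end{theorem}

Buchanan and McKean \cite[\S10]{BM} ask for manifolds that generate $\Oh_*$, and for its structure as a module over $\Os_*$. Integral generators are known through dimension $5$ by work of Hu \cite{Hu}. In general dimensions there are generators over $\Z[\half]$, due to Debray and Krulewski \cite{DK}, and rational hyperk\"ahler bases, due to Buchanan, Debray, Krulewski and McKean \cite{BDKM}. We give integral generators in all dimensions.

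For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ with sum $|\lambda|$, and for $d\ge2|\lambda|$, let
\[
Y_{\lambda,d}=\CP^{2\lambda_1}\times\dots\times\CP^{2\lambda_r}\times(\CP^1)^{d-2|\lambda|}.
\]
For such a product $Y$, the Dold manifold $D_a(Y)$ is the quotient of $S^a\times Y$ by $(x,y)\mapsto(-x,\bar y)$. Let $S^1_\eta$ be the nonbounding spin circle. For $n\equiv0,4,5,6\pmod 8$ and $4|\lambda|\le n$, set
\[
M^n_\lambda=
\begin{cases}
Y_{\lambda,n/2}& n=8m\ \text{ or }\ n=4|\lambda|,\\
D_2(Y_{\lambda,4m+1})& n=8m+4>4|\lambda|,\\
D_1(Y_{\lambda,4m+2})& n=8m+5,\\
S^1_\eta\times D_1(Y_{\lambda,4m+2})& n=8m+6.
\end{cases}
\]
Their spin$^h$ structures are specified in sections \ref{sec:prelims} and \ref{sec:gens}.

A \emph{real complete intersection} is the zero set of a transverse section of a sum of line bundles on $\mathbb P=\RP^{n_1}\times\dots\times\RP^{n_s}$. Let $t_i$ be the standard generators of $H^1(\mathbb P;\Z_2)$, and let $l_j$ be the classes of the line bundles. Call the intersection \emph{admissible} if, for some $a,b\in H^1(\mathbb P;\Z_2)$,
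\[
\prod_i(1+t_i)^{n_i+1}\prod_j(1+l_j)^{-1}=1+(a^2+ab+b^2)+(\text{terms of degree}\ge3).
\]
It then has a spin$^h$ structure in which $V$ is the sum of the line bundles with classes $a$, $b$ and $a+b$. We equip it with any one such structure.

\begin{theorem}\label{thm:gens}
The group $\Oh_n$ is generated by the manifolds $M^n_\lambda$, the admissible real complete intersections of dimension $n$, and, when $4\mid n$, the $n$-dimensional products of complex projective spaces and complex Milnor hypersurfaces. At the prime $2$ the last family can be omitted, and the $M^n_\lambda$ form a basis modulo the homotopy of the $H\Z_2$ summands.
\end{theorem}

The module structure is expressed through Stong's ring $B=\Z[x_1,x_2,\dots]\subset\Os_*\otimes\Q$, where $|x_i|=4i$. The lattice $\Os_n/\mathrm{torsion}$ is $B_n$ for $n\equiv0$ and $2B_n$ for $n\equiv4\pmod8$ \cite{Stong66}. Choose integer combinations $e_k\in\Oh_{4k}$ of complex manifolds with $c_1^{2k}[e_k]=1$. By Lemma \ref{lem:odd}, these exist and span a free $B$-module
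\[
F=\bigoplus_{k\ge0}Be_k\subset\Oh_*\otimes\Q .
\]
Let $\kappa(M)=(\kappa_\lambda(M))_\lambda$ be the $\KSp$-characteristic numbers of a spin$^h$ manifold, and let $\alpha(S)$ be the $\KO$-characteristic numbers of a spin manifold (section \ref{subsec:numbers}). Write $w_{2\lambda}=\prod_i w_{2\lambda_i}$, and let $\fN_*$ be the unoriented bordism ring.

\begin{theorem}\label{thm:module}
\textup{(a)} Modulo torsion, $\Oh_{8m}$ is $F_{8m}$ and $\Oh_{8m+4}$ is $F_{8m+4}+\half x_1F_{8m}$.

\textup{(b)} For $4\mid n$, let $L_n$ be the image under $\kappa$ of the lattice in \textup{(a)}. For other $n$, let $L_n=\bigoplus_{4|\lambda|\le n}\KSp_n$. Then $M\mapsto(\kappa(M),[M])$ identifies $\Oh_n$ with the group of pairs $(u,[N])\in L_n\times\fN_n$ such that
\begin{enumerate}
\item every Stiefel--Whitney number of $N$ divisible by $w_1$ or $w_5$ vanishes;
\item $u_\lambda\equiv w_{2\lambda}^2[N]\pmod 2$ whenever $n=4|\lambda|$;
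\item $u_\lambda=(w_{2\lambda}\Sq^1w_{2\lambda})[N]$ whenever $n=4|\lambda|+1$ and $|\lambda|$ is odd.
\end{enumerate}
A spin manifold $S$ acts by $S\cdot(u,[N])=(\alpha(S)u,[S\times N])$.
\end{theorem}

Several ideas come from earlier work. Stolz \cite{Stolz} splits the underlying spectra of $\MS$-modules by realizing decompositions of $A(1)$-modules, and Mills applies his results. The manifolds $D_a(Y)$ generalize those of Dold \cite{Dold}. Mod $2$ indices on the spin$^h$ manifold $D_1(\CP^2)$ were computed by Wang, Wen and Witten \cite{WWW}. Our complete intersections come from an operation modeled on Wall's submanifold dual to $w_1$ \cite{Wall} and on Milnor's hypersurfaces \cite{Milnor}.

Section \ref{sec:prelims} collects the results we quote. Theorems \ref{thm:split}, \ref{thm:gens} and \ref{thm:module} are proved in sections \ref{sec:structure}, \ref{sec:gens} and \ref{sec:module}. Section \ref{sec:more} explains why the summands had to change and derives a Conner--Floyd isomorphism.

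\section{Preliminaries}\label{sec:prelims}

Coefficients are $\Z_2$ unless stated otherwise. Modules over $\MS$ are modules over the $E_\infty$ ring spectrum, and $U$ denotes a Thom class.

\subsection{The spectrum $\MH$}

Let $\zeta$ be the universal stable tangent bundle on $\BH$, so that $\MH$ is the Thom spectrum of $-\zeta$. Passing from $(\zeta,V)$ to $(\zeta+V,V)$ gives $\BH\simeq B\mathrm{Spin}\times BSO_3$ and an equivalence of $\MS$-modules
\[
\MH\simeq\MS\wedge E,\qquad E=\Sigma^{-3}MSO_3;
\]
see \cite[(10.20)]{FH} and \cite[Corollary 3.2]{Mills}. By Hu \cite{Hu} (see also \cite[Theorem 2.3]{Mills}), the map $H^*BO\to H^*\BH$ is onto and kills $w_1$ and $w_5$. Its target is polynomial on the $w_i$ with $i\ge2$ and $i\notin\{2^r+1:r\ge2\}$.

Freed and Hopkins \cite[Appendix D]{FH} show that the $A(1)$-module $H^*E$ is the sum of $\bigoplus_{k\ge0}(\Sigma^{8k}K\oplus\Sigma^{8k+4}I')$ and a free module. Writing $p_M$ for a Poincar\'e series, one checks that
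\[
\frac1{(1-t^2)(1-t^3)}-\frac{p_K+t^4p_{I'}}{1-t^8}=\frac{t^9\,p_{A(1)}}{(1-t^8)(1-t^6)} .
\]
Hence
\begin{equation}\label{eq:HE}
H^*E\cong H^*W\quad\text{as $A(1)$-modules.}
\end{equation}

We use two consequences of the Anderson--Brown--Peterson splitting \cite{ABP}. First, $\MS\to\ko$ has a $2$-local section as a map of spectra. Second, let $\mu$ range over the partitions of $j$ with no part equal to $1$. Then the numbers $\alpha_\mu$ give a $2$-locally surjective map $\Os_{4j}\to\bigoplus_\mu\KO_{4j}$.

A stably complex manifold $Y$ is spin$^h$ with $V=\det TY\oplus\R$, and then $p_1(V)=c_1(Y)^2$. The next lemma settles the odd primes; compare \cite{DK}.

\begin{lemma}\label{lem:odd}
There are integer combinations $e_k\in\Oh_{4k}$ of complex manifolds with $p_1(V)^k[e_k]=1$. Any such classes form a basis of $\Oh_*[\half]$ over $\Os_*[\half]$. The map $\Omega^U_*[\half]\to\Oh_*[\half]$ is onto.
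\end{lemma}

\begin{proof}
Take $e_0$ to be a point. For $k>0$, the numbers $c_1^{2k}$ of $\CP^{2k}$ and of its blow-up at a point are $(2k+1)^{2k}$ and $(2k+1)^{2k}-(2k-1)^{2k}$. These are coprime, so $e_k$ exists.

Since $H^*(BSO_3;\Z[\half])=\Z[\half][p_1]$, the $e_k$ map to a basis of $H_*(E;\Z[\half])$. The Atiyah--Hirzebruch spectral sequence gives the second assertion. The third follows because $\Omega^{SU}_*[\half]\to\Os_*[\half]$ is onto \cite{Stong68}, and the image of $\Omega^U_*[\half]$ is closed under multiplication by $SU$-manifolds.
\end{proof}

\subsection{Characteristic numbers}\label{subsec:numbers}

Let $\pi^i$ be the $\KO$-Pontryagin classes and $\pi^\lambda=\prod_i\pi^{\lambda_i}$. They satisfy the Whitney formula, and $\ch(\pi^\lambda\otimes\C)=p_\lambda+(\text{higher terms})$. Let $P$ be the free abelian group dual to the monomials $\pi^\lambda$, graded by the \emph{weight} $|\lambda|$. The Whitney formula makes $P$ a polynomial ring. We write $P_{\le w}$ for the part of weight at most $w$.

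For a closed spin$^h$ manifold $M^n$, let $\kappa_\lambda(M)\in\KSp_n$ be the index of its Dirac operator twisted by $\pi^\lambda(TM)$ \cite{Hu}. Define $\alpha_\lambda(S)\in\KO_*$ in the same way for spin manifolds. These numbers are the coordinates of maps
\[
\kappa\colon\Oh_*\to\KSp_*\otimes P,\qquad\alpha\colon\Os_*\to\KO_*\otimes P,
\]
and $\kappa(S\times M)=\alpha(S)\kappa(M)$. We make the identifications
\[
\KO_{8m}=\Z,\quad\KO_{8m+4}=2\Z,\quad\KSp_{8m}=\Z,\quad\KSp_{8m+4}=\half\Z,
\]
under which, in dimensions divisible by $4$,
\begin{equation}\label{eq:index}
\kappa_\lambda(M)=\big\langle\cosh\big(\half\sqrt{p_1(V)}\big)\,\hat A(M)\ch(\pi^\lambda(TM)\otimes\C),[M]\big\rangle .
\end{equation}
The same formula with $V$ trivial gives $\alpha_\lambda$. In dimension $4|\lambda|$ both reduce to the Pontryagin number $p_\lambda$. The remaining nonzero groups $\KSp_n$ are $\KSp_{8m+4+i}=\Z_2$ for $i=1,2$, generated by $\eta^i\cdot\half$.

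\begin{theorem}[{Buchanan--McKean \cite[Theorem 1.1]{BM}}]\label{thm:BM}
There is a $2$-local equivalence
\[
\MH\to\bigvee_{|\lambda|\text{ even}}\ksp\langle4|\lambda|\rangle\ \vee\bigvee_{|\lambda|\text{ odd}}\Sigma^{4|\lambda|}\tko\ \vee\ \bigvee_z\Sigma^{|z|}H\Z_2 .
\]
Its $\lambda$-component lifts the $\KSp$-Thom class multiplied by $\pi^\lambda$. For odd $|\lambda|$ the lift is along $\Sigma^{4|\lambda|}\tko\to\Sigma^{4|\lambda|}\ko\simeq\ksp\langle4|\lambda|\rangle$.
\end{theorem}

Exchanging the normal and tangent bundles changes $\kappa$ by a weight-preserving automorphism of $P$, so the choice does not affect what follows. For $t\in\Oh_n$, let $\bar t\colon H^*\MH\to\Sigma^n\Z_2$ be the $A$-linear map $fU\mapsto f[t]$. By Hu's theorem, $\bar t$ carries the same information as the image of $t$ in $\fN_n$. Put $\cT_n=\ker(\kappa|\Oh_n)$.

\begin{corollary}\label{cor:BM}
\textup{(1)} All torsion in $\Oh_n$ has order $2$. The image of $\kappa$ is $2$-locally $\KSp_n\otimes P_{\le n/4}$, except that for $n=8m+4$ it is $\half P_{\le2m}+P_{\le2m+1}$.

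\textup{(2)} If $t\in\cT_n$, then $\bar t$ factors $A$-linearly through the augmentation $\Sigma^nA\to\Sigma^n\Z_2$. The map $\cT_n\to\fN_n$ is injective.

\textup{(3)} Every $A$-linear map $H^*\MH\to\Sigma^n\Z_2$ is $\bar t$ for some $t\in\Oh_n$.
\end{corollary}

\begin{proof}
There is no odd torsion, by Lemma \ref{lem:odd}. The map $\pi_i\tko\to\pi_i\ko$ is bijective for $i>0$ and injective of index $2$ for $i=0$. This gives (1). It also shows that $\cT_n$ is the homotopy of the $H\Z_2$ summands, which gives (2). Part (3) holds because the Adams spectral sequence of each summand collapses.
\end{proof}

\section{Structure Results on the $\MS$-Module $\MH$}\label{sec:structure}

For an $\MS$-module $R$, put $h_*(R;G)=\pi_*(HG\wedge_{\MS}R)$, and let $h^*R$ be the dual of $h_*(R;\Z_2)$. For $R=\MS\wedge X$ these groups are $H_*(X;G)$ and $H^*X$. A map of spectra $f\colon X\to R$ extends to a module map $\MS\wedge X\to R$, and so induces $f^\sharp\colon h^*R\to H^*X$. When $R=\MS\wedge X'$ we have
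\[
f^\sharp(a)=f^*(U\otimes a).
\]
This map is $A(1)$-linear, because $\Sq^1U=\Sq^2U=0$ in $H^*\MS$.

\begin{lemma}\label{lem:realize}
Let $X$ be one of the wedge summands of $W$. Every $A(1)$-linear map $\varphi\colon H^*E\to H^*X$ of degree zero is $f^\sharp$ for some $f\colon X\to\MS\wedge E$.
\end{lemma}

\begin{proof}
By change of rings, the Adams spectral sequence for $[X,\ko\wedge E]_*$ has
\[
E_2^{s,t}=\mathrm{Ext}^{s,t}_{A(1)}\big(H^*E\otimes(H^*X)^\vee,\Z_2\big),
\]
and $\varphi\in E_2^{0,0}$. We claim that $E_2^{s,s-1}=0$ for $s>0$.

Write $\sim$ for isomorphism up to free summands, and let $J=A(1)/A(1)\Sq^3$. Both Margolis homologies of $K$ and of $I'$ are one-dimensional. Hence $K\otimes K^\vee\sim\Z_2\sim I'\otimes I'^\vee$ by \cite{AM}. By \cite[Lemma 3.4]{Mills}, we have $J\otimes K\sim\Sigma^2I'$ and $J\otimes I'\sim\Sigma^2K$. Therefore
\[
I'\otimes K^\vee\sim\Sigma^{-2}J\sim K\otimes I'^\vee .
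\]
A tensor product with a free module is free. So by \eqref{eq:HE}, the module $H^*E\otimes(H^*X)^\vee$ is, up to free summands, a sum of modules $\Sigma^{8i}\Z_2$ and $\Sigma^{8i+2}J$ with $i\in\Z$. The Ext groups of $\Z_2$ and $\Sigma^2J$ are the Adams $E_2$-terms of $\ko$ and $\ko\langle2\rangle$. These vanish for $t-s\equiv3\pmod4$, which proves the claim.

Thus $\varphi$ is a permanent cycle. The group $[X,\ko\wedge E]$ is finitely generated, so it has the same mod $2$ reduction as its completion. Hence some $g\colon X\to\ko\wedge E$ satisfies $g^*(\iota\otimes a)=\varphi(a)$, where $\iota$ generates $H^0\ko$.

The $2$-local section $\ko\to\MS$ pulls $U$ back to $\iota$. Composing $g$ with it gives an element of $[X,\MS\wedge E]\otimes\Z_{(2)}$ that induces $\varphi$. A suitable odd multiple of this element is the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
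Let $R$ be a module retract of $\MS\wedge E$, with inclusion $i$ and retraction $r$. The idempotent $ir$ acts $A(1)$-linearly on $H^*E$, so $h^*R$ is a direct summand of this $A(1)$-module.

The modules $K$ and $A(1)$ are cyclic, and $I'$ has a one-dimensional socle. Thus all three are indecomposable. The Krull--Schmidt theorem holds for bounded below $A(1)$-modules of finite type \cite[Chapter 11]{Margolis}. Together with \eqref{eq:HE}, it gives $h^*R\cong H^*W'$ for a wedge $W'$ of some of the summands of $W$. For $R=\MH$ we take $W'=W$.

For each summand $X$ of $W'$, apply Lemma \ref{lem:realize} to the composite $H^*E\to h^*R\to H^*X$, and then compose with $r$. This gives $f_X\colon X\to R$ such that $f_X^\sharp$ is the projection onto $H^*X$. The resulting module map
\[
f\colon\MS\wedge W'\to R
\]
is an isomorphism on $h_*(-;\Z_2)$. By finite generation, it is an isomorphism on $h_*(-;\Z_{(2)})$. This remains true if any $f_X$ is replaced by $af_X+2g$ with $a$ odd and $g\in[X,R]$. We use this freedom to correct $f$ at the odd primes.

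The group $h_n(R;\Z)$ is a summand of $H_n(E;\Z)$. It therefore has no odd torsion, has rank at most one, and is finite unless $4\mid n$. The same holds for $H_n(W';\Z)$, and the two ranks agree.

Suppose that the rank in degree $4k$ is one. Exactly one summand $X$ of $W'$ satisfies $X[\half]\simeq S^{4k}[\half]$. After choosing generators, the induced map on $h_{4k}(-;\Z)$ modulo torsion defines a homomorphism $\deg\colon[X,R]\to\Z$, and $\deg f_X$ is odd. The map
\[
[X,R][\half]\cong\pi_{4k}R[\half]\longrightarrow h_{4k}(R;\Z[\half])
\]
is onto. Indeed, this holds for $\MH$ by Lemma \ref{lem:odd}, and it passes to retracts. So some $g\in[X,R]$ has degree a power of $2$. Choose integers $a,b$ with $a\deg f_X+2b\deg g=1$. Then $a$ is odd, and we replace $f_X$ by $af_X+2bg$.

After these changes $f$ is also an isomorphism on $h_*(-;\Z[\half])$, and hence on $h_*(-;\Z)$. Its cofiber is bounded below. Since $\MS$ is connective with $\pi_0=\Z$, the lowest nonzero homotopy group of the cofiber would equal its group $h_*(-;\Z)$ in that degree. Therefore $f$ is an equivalence.

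Finally, an equivalence $\MS\wedge W'\simeq\MS\wedge W''$ gives an isomorphism of $A(1)$-modules $H^*W'\cong H^*W''$. The Krull--Schmidt theorem then shows that the multiplicities agree. Applying this to a decomposition of a single summand shows that the summand is indecomposable.
\end{proof}

\section{Generating Manifolds}\label{sec:gens}

We first realize the summands $\ksp$ and $\tko$ by manifolds, and then the summands $H\Z_2$.

\subsection{Dold manifolds}

For a closed complex manifold $Y$, let $\chi(Y)\in P$ have as coordinates the integers
\[
\langle\mathrm{Td}(Y)\ch(\pi^\lambda(TY)\otimes\C),[Y]\rangle .
\]
If $\dim_\C Y$ is even, then $\kappa(Y)=\chi(Y)$ by \eqref{eq:index}, since $\mathrm{Td}=e^{c_1/2}\hat A$. The invariant $\chi$ is multiplicative, and $\chi(\CP^1)=1$ because $TS^2$ is stably trivial. Hence $q_\lambda=\chi(Y_{\lambda,d})$ does not depend on $d$.

The element $q_\lambda$ lies in $P_{\le|\lambda|}$. Its component of weight $|\lambda|$ lists the Pontryagin numbers of $\prod_i\CP^{2\lambda_i}$. In the basis of monomial symmetric functions, these numbers form a triangular matrix with odd diagonal entries $\prod_i(2\lambda_i+1)$ \cite[\S16]{MilnorStasheff}. Thus
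\begin{equation}\label{eq:basis}
\{q_\lambda:|\lambda|\le w\}\ \text{ is a basis of }P_{\le w}\otimes\Z_{(2)} .
\end{equation}

We now put spin$^h$ structures on $D_2(Y)$ for $\dim_\C Y=4m+1$, and on $D_1(Y)$ for $\dim_\C Y=4m+2$. In each case the double cover carries a complex bundle $\theta$ of rank $4m+2$ on which the involution acts antilinearly. For $D_2(Y)$ it is $T(S^2\times Y)$, because the antipodal map of $S^2=\CP^1$ is antiholomorphic. For $D_1(Y)$ it is $TY$. Write $\theta/{\pm}$ for the real quotient bundle, which is stably the tangent bundle of the Dold manifold. Let $\sigma$ be the line bundle of the double cover, and put
\[
V=(\det\theta)/{\pm}\ \oplus\ \sigma .
\]
Both summands have first Stiefel--Whitney class $c=w_1(\sigma)$, so $V$ is orientable.

A nowhere zero section of $\theta/{\pm}$ splits off from $\theta$ a trivial complex line with conjugation, whose quotient is $\R\oplus\sigma$. Over the $2$-skeleton this can be done $4m+1$ times. There $\theta/{\pm}$ is stably $V\oplus4m\sigma$. Hence the Dold manifold is orientable and has $w_2=w_2(V)$. We fix any spin$^h$ structure with this $V$, orienting $D_2(Y)$ compatibly with $\CP^1\times Y$.

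\begin{proposition}\label{prop:dold}
We have
\[
\kappa(D_2(Y_{\lambda,4m+1}))=\half q_\lambda,\qquad\kappa(D_1(Y_{\lambda,4m+2}))=\eta\cdot\half q_\lambda .
\]
\end{proposition}

\begin{proof}
The double cover of $D_2(Y)$ is $\CP^1\times Y$, and $V$ pulls back to $\det\theta\oplus\R$. So the first formula follows from \eqref{eq:index}.

The manifold $D_1(Y)$ fibers over a circle with fiber $Y$ of real dimension $8m+4$, and $\sigma$ is pulled back from the circle. Twist the Dirac operator by $\xi=\pi^\mu(TD_1(Y))$ for a partition $\mu$. We compute its index by taking the direct image first along the fibers and then along the circle. By the index theorem for real families \cite{AS}, the first step gives the index bundle
\[
\mathrm{ind}\in\KSp^{-8m-4}(S^1)=\KO^0(S^1)
\]
of the real Dirac operators on the fibers. It has virtual rank $2r$, where $r=\pm\kappa_\mu(Y)$.

In dimension $8m+4$ the half-spin representations are right modules over the quaternions $\mathbb H$, and Clifford multiplication is $\mathbb H$-linear. The real spinor bundles of a spin$^h$ structure are associated to the action $(g,q)s=gsq^{-1}$ of $\mathrm{Spin}(8m+4)\times_{\Z_2}\mathrm{Sp}(1)$. The bundle $V$ is associated to conjugation on $\mathrm{Im}\,\mathbb H$. So $V$ acts on spinors by right multiplication, and this action commutes with Clifford multiplication.

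Choose a metric connection on $V$ that preserves $\sigma$. The operators on the fibers are then linear over $\R\oplus\sigma$. This is a bundle of algebras on the circle with fiber $\C$, whose monodromy is conjugation. Hence $\mathrm{ind}$ is a difference of bundles of modules over it. The monodromy of such a bundle is antilinear, and an antilinear automorphism of $\C^k$ has real determinant of sign $(-1)^k$. Therefore $w_1(\mathrm{ind})[S^1]=r\bmod2$.

On classes of even rank, the direct image $\KO^0(S^1)\to\KO_1=\Z_2$ equals $w_1$ for either spin structure on the circle. Thus $\kappa_\mu(D_1(Y))$ is the reduction of $\kappa_\mu(Y)$ modulo $2$, which is the second formula.
\end{proof}

Let $\cD_n\subset\Oh_n\otimes\Z_{(2)}$ be the span of the $M^n_\lambda$, with $\cD_n=0$ if there are none. By \eqref{eq:basis}, Proposition \ref{prop:dold} and Corollary \ref{cor:BM}(1), the $\kappa(M^n_\lambda)$ form a basis of the $2$-local image of $\kappa$. This is a basis over $\Z_{(2)}$ if $4\mid n$, and over $\Z_2$ otherwise. Since all torsion has order $2$,
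\begin{equation}\label{eq:DT}
\Oh_n\otimes\Z_{(2)}=\cD_n\oplus\cT_n .
\end{equation}

\begin{lemma}\label{lem:cong}
Let $M$ be a closed spin$^h$ manifold of dimension $n$. If $n=4|\lambda|$, then $\kappa_\lambda(M)\equiv w_{2\lambda}^2[M]\pmod2$. If $n=4|\lambda|+1$ with $|\lambda|$ odd, then $\kappa_\lambda(M)=(w_{2\lambda}\Sq^1w_{2\lambda})[M]$.
\end{lemma}

\begin{proof}
The first statement holds because $p_\lambda$ reduces to $w_{2\lambda}^2$. By \eqref{eq:DT}, it suffices to check the second on the manifolds $D_1(Y)$ and on $\cT_n$.

The Euler sequences of the factors of $Y$ give
\[
w(D_1(Y))=(1+c)^{-s}\prod_j(1+c+y_j),
\]
where $s$ is the number of factors. Each $1+c+y_j$ is the total class of a $2$-plane bundle, so $\Sq^1y_j=cy_j$. Since $c^2=0$, the class $w_{2\lambda}$ is a homogeneous polynomial of degree $|\lambda|$ in the $y_j$. As $|\lambda|$ is odd, $\Sq^1w_{2\lambda}=cw_{2\lambda}$. The class $c$ is dual to the fiber $Y$, so
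\[
(w_{2\lambda}\Sq^1w_{2\lambda})[D_1(Y)]=w_{2\lambda}^2[Y]=\kappa_\lambda(D_1(Y)),
\]
by the first statement and Proposition \ref{prop:dold}.

Now put $g=\Sq^1w_{2\lambda}$, so that $\Sq^1(w_{2\lambda}gU)=g^2U$ in $H^*\MH$. Both $\Sq^1$ and $\Sq^2$ kill $g^2$, and $U$ generates a copy of $K$ over $A(1)$. Hence
\[
\Sq^2\Sq^1\Sq^2\Sq^1(w_{2\lambda}gU)=g^2\Sq^2\Sq^1\Sq^2U=0 .
\]
The operation on the left is nonzero in $A$. So every $A$-linear map $H^*\MH\to\Sigma^nA$ kills the degree $n$ class $w_{2\lambda}gU$. By Corollary \ref{cor:BM}(2), the number $w_{2\lambda}g$ vanishes on $\cT_n$, as does $\kappa_\lambda$.
\end{proof}

For $u$ in the $2$-local image of $\kappa$ in dimension $n$, let $\rho(u)$ be the list of the coordinates $u_\lambda$ that occur in Lemma \ref{lem:cong}, reduced modulo $2$.

\begin{lemma}\label{lem:null}
If $d\in\cD_n$ and $\rho\kappa(d)=0$, then $d$ maps to zero in $\fN_n$.
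\end{lemma}

\begin{proof}
Suppose that $n-4|\lambda|\ge2$. Then $\rho\kappa(M^n_\lambda)=0$, since $q_\lambda\in P_{\le|\lambda|}$. Moreover, either $M^n_\lambda$ has a factor $S^1_\eta$, or its $Y$ has a factor $\CP^1$, on which conjugation is a reflection. In both cases $M^n_\lambda$ is the sphere bundle of a vector bundle, so it bounds.

For the remaining $\lambda$, the vectors $\rho\kappa(M^n_\lambda)$ are linearly independent by \eqref{eq:basis}. Hence their coefficients in $d$ are even.
\end{proof}

\subsection{Real complete intersections}

\begin{proposition}\label{prop:ci}
Every $t\in\cT_n$ has the same Stiefel--Whitney numbers as a disjoint union of admissible real complete intersections.
\end{proposition}

\begin{proof}
\emph{Step 1: an operation of codimension six.} Let $M$ be any closed manifold with a map to $\BH$, and write $\zeta$ and $V$ also for the pulled back bundles. Put $\delta=TM-\zeta$. Choose a vector bundle $G$ of rank $r\ge5$ that is stably isomorphic to $\delta-\det\delta$. Thus $w(G)=w(\delta)/(1+w_1(\delta))$, and $w_1(G)=0$.

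Let $\ell$ be the Hopf line bundle on $\RP^{r-5}$, with $z=w_1(\ell)$. Let
\[
Z\subset M\times\RP^{r-5}
\]
be the zero set of a transverse section of $\det\delta\oplus(G\otimes\ell)$. Then $\dim Z=\dim M-6$. The bundle $TZ$ is stably $\zeta+\gamma$, where $\gamma=G-G\otimes\ell+(r-4)\ell$. We have
\[
w(\gamma)=w(G)\,(1+z)^{-4}\Big(\sum_iw_i(G)(1+z)^{-i}\Big)^{-1}.
\]
This expression does not involve $r$, equals $1$ when $z=0$, and has no terms of degree $1$ or $2$. In particular, $Z$ admits a spin$^h$ structure with bundle $V$.

For $f\in H^*BO$, expand $f(\zeta+\gamma)=\sum_af_az^a$. The $f_a$ are universal polynomials in the Stiefel--Whitney classes of $\delta$ and $\zeta$. The class dual to $Z$ is $w_1(\delta)\sum_iw_i(G)z^{r-i}$. Taking the coefficient of $z^{r-5}$, we find that the projection $j\colon Z\to M$ satisfies
\begin{equation}\label{eq:phi}
j_!\,f(TZ)=\phi(f),\qquad\text{where }\ \phi(f)=w_1(\delta)\sum_{a\ge0}f_a\,w_{a+5}(G).
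\end{equation}
We regard $\phi(f)$ as a class in $H^*(BO\times\BH)$, with $\delta$ the universal bundle on the first factor.

\emph{Step 2: $\phi$ gives an injective map of $A$-modules.} Every nonzero class in $H^*(BO\times\BH)$ is nonzero on some closed $M$ as in Step 1. To see this, thicken a finite skeleton to a compact manifold with stable tangent bundle $\delta+\zeta$, and take its double.

Since $Z$ is spin$^h$, it follows from \eqref{eq:phi} that $\phi$ factors through $H^*\BH$. Under the Thom isomorphisms, $j_!$ is induced by the stable map $M^{-TM}\to Z^{-TZ}$ dual to $j$. It therefore commutes with Steenrod operations. Testing on all $M$ again, we conclude that
\[
\Phi\colon H^*\MH\to H^{*+6}\big((BO\times\BH)^{-\delta-\zeta}\big),\qquad fU\mapsto\phi(f)U,
\]
is $A$-linear. Here the bundles are normalized to have rank zero.

The component of $\phi(f)$ in $H^6BO\otimes H^*\BH$ is $w_1(\delta)w_5(G)\otimes f$. The first factor is nonzero, so $\Phi$ is injective.

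\emph{Step 3: $t$ is reached by the operation.} By Corollary \ref{cor:BM}(2), $\bar t$ factors through $\Sigma^nA$. The module $A$ is injective among bounded below $A$-modules \cite{AM}, \cite[Chapter 13]{Margolis}. Hence $\bar t=\psi\circ\Phi$ for an $A$-linear functional $\psi$ in degree $n+6$.

Using $\delta+\zeta$ as the first coordinate identifies the Thom spectrum of Step 2 with $MO\wedge\BH_+$. By Thom's theorem, $\psi$ is evaluation on a class in $\fN_{n+6}(\BH)$. If $M$ is any representative of this class, then $f[t]=\phi(f)[M]=f[Z]$ for all $f$ of degree $n$.

\emph{Step 4: the choice of $M$.} The $\fN_*$-module $\fN_*(\BH)$ is generated by any singular manifolds whose fundamental classes span $H_*\BH$. The cohomology of $B\mathrm{Spin}(k)$ is detected on elementary abelian $2$-subgroups \cite{Quillen}, and so is that of $BSO_3$. We may therefore use the maps
\[
\RP^{a_1}\times\dots\times\RP^{a_s}\subset B\Z_2^s\to B\mathrm{Spin}(k)\times BSO_3
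\]
induced by homomorphisms. On these, $V$ is a sum of three line bundles, and $\zeta$ is a virtual sum of line bundles. The ring $\fN_*$ is generated by real projective spaces and real Milnor hypersurfaces \cite{Milnor}.

We can thus take $M$ to be a disjoint union of real complete intersections, and treat these one at a time. Each lies in a product $\mathbb P$ of real projective spaces to which its map to $\BH$ extends. Its bundle $\delta$ extends to a virtual sum of line bundles on $\mathbb P$. Every line bundle has finite order in $\widetilde{\KO}(\mathbb P)$, so $G$ can be chosen to be a sum of line bundles on $\mathbb P$.

Then $Z$ is a real complete intersection in $\mathbb P\times\RP^{r-5}$. On this product, $w(\zeta+\gamma)$ agrees with $w(V)$ through degree $2$. Since $V$ is oriented, its line bundles have classes $a$, $b$ and $a+b$, and $w_2(V)=a^2+ab+b^2$. So $Z$ is admissible.
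\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gens}]
Complex projective spaces and complex Milnor hypersurfaces generate the ring $\Omega^U_*$ \cite{Stong68}. By Lemma \ref{lem:odd}, the last family therefore generates $\Oh_n[\half]$. It remains to work at $2$. There \eqref{eq:DT} gives the assertion about a basis, and reduces us to generating $\cT_n$.

Given $t\in\cT_n$, take a union $Z$ as in Proposition \ref{prop:ci}, with the spin$^h$ structures chosen in the introduction. Write $t-[Z]=d+t'$ with $d\in\cD_n$ and $t'\in\cT_n$. The left side vanishes in $\fN_n$, so $\rho\kappa(d)=0$ by Lemma \ref{lem:cong}. By Lemma \ref{lem:null}, $d$ vanishes in $\fN_n$. Then so does $t'$, and $t'=0$ by Corollary \ref{cor:BM}(2). Hence $t=[Z]+d$.
\end{proof}

\begin{remark}
The first $H\Z_2$ summand gives $\Oh_9=\Z_2$. This group is generated by the intersection of three hypersurfaces of bidegree $(1,1)$ in $\RP^8\times\RP^4$, which is admissible with $a=t_1$ and $b=t_2$. Indeed, its number $w_2^3w_3$ is the coefficient of $a^8b^4$ in $ab(a+b)^4(a^2+ab+b^2)^3$, which is $1$.
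\end{remark}

\section{The Module Structure of $\Oh_*$}\label{sec:module}

We begin with the image of $\Oh_*$ in unoriented bordism.

\begin{lemma}\label{lem:image}
A class $[N]\in\fN_n$ contains a spin$^h$ manifold if and only if all its Stiefel--Whitney numbers divisible by $w_1$ or $w_5$ vanish.
\end{lemma}

\begin{proof}
The condition is necessary by Hu's theorem. Conversely, let $\mathfrak a$ be the ideal spanned by the homogeneous $f\in H^*BO$ such that $(fg)[N]=0$ for all $g$. If $v$ is the total Wu class, then $(\Sq(f)\,g)[N]=(f\,\Sq^{-1}(g)\,v)[N]$. So $\mathfrak a$ is closed under Steenrod operations.

By hypothesis $\mathfrak a$ contains $w_1$ and $w_5$. By Wu's formula, it also contains
\[
\Sq^{2^{r-1}}\cdots\Sq^4w_5=w_{2^r+1}+\text{decomposables},\qquad r\ge3 .
\]
All these classes vanish in $H^*\BH$, and the quotient of $H^*BO$ by them has the same Poincar\'e series as $H^*\BH$. So they generate the kernel of $H^*BO\to H^*\BH$. The $A$-linear functional on $H^*MO$ given by $N$ therefore factors through $H^*\MH$, and Corollary \ref{cor:BM}(3) applies.
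\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
(a) With $2$ inverted, the assertion follows from Lemma \ref{lem:odd}. It therefore suffices to prove it at $2$, and we localize all groups at $2$ for this part.

The map $\kappa\colon\Oh_{4w}\otimes\Q\to P_{\le w}\otimes\Q$ is an isomorphism. Put $C_{4w}=\kappa^{-1}(P_{\le w})$. By \eqref{eq:basis}, this lattice has the manifolds $Y_{\lambda,2w}$ as a basis. Our normalization gives $\alpha(B_{4j})\subset P_{\le j}$. So $C=\bigoplus_wC_{4w}$ is a $B$-module. It contains the $e_k$, because $\kappa(e_k)=\chi(e_k)$ is integral. We claim that $C=F$.

Up to sign, $x_1$ is half the class of a K3 surface, so $\hat A[x_1]=\pm1$ and $p_1[x_1]=\mp24$. Hence
\begin{equation}\label{eq:x1}
\alpha(x_1)\equiv1\pmod{2P_{\le1}} .
\end{equation}
It follows that the part of $C/(2,x_1)C$ in degree $4w$ is isomorphic to $(P_{\le w}/P_{\le w-1})\otimes\Z_2$. Its dimension is the number of partitions of $w$. This is also the number of elements $x_\nu e_l$ with $|\nu|+l=w$, where $\nu$ has no part $1$ and $x_\nu=\prod_ix_{\nu_i}$. We show that these elements are independent in $C/(2,x_1)C$.

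Consider the characteristic numbers $p_\mu(TM)\,p_1(V)^k[M]$, where $|\mu|+k=w$ and $\mu$ has no part $1$. They are $2$-locally integral on $C$. They are even on $x_1C$, since $p_1[x_1]$ is even. On $x_\nu e_l$ such a number is zero if $k>l$, and equals $p_\mu[x_\nu]$ if $k=l$. So the resulting matrix is block triangular.

By the second consequence of \cite{ABP} recalled in section \ref{sec:prelims}, the numbers $p_\mu$ with $|\mu|=j$ map $B_{4j}$ onto $\bigoplus_\mu\Z_2$. This map kills $x_1B$. Hence each square block $(p_\mu[x_\nu])_{|\mu|=|\nu|=j}$ is invertible modulo $2$. The $x_\nu e_l$ therefore form a basis of $C/(2,x_1)C$. Nakayama's lemma and induction on $w$ give $C=F$.

By Corollary \ref{cor:BM}(1), the lattice $\Oh_{8m}/\mathrm{torsion}$ is $C_{8m}$. The lattice $\Oh_{8m+4}/\mathrm{torsion}$ is $\kappa^{-1}(\half P_{\le2m}+P_{\le2m+1})$, which equals $C_{8m+4}+\half x_1C_{8m}$ by \eqref{eq:x1}.

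(b) By (a) and Corollary \ref{cor:BM}(1), we have $L_n=\kappa(\Oh_n)$ for every $n$. The map $M\mapsto(\kappa(M),[M])$ is injective by Corollary \ref{cor:BM}(2). It respects the stated action, because $\kappa(S\times M)=\alpha(S)\kappa(M)$. Its values satisfy (1)--(3) by Lemmas \ref{lem:cong} and \ref{lem:image}.

Let $(u,[N])$ satisfy (1)--(3). By Lemma \ref{lem:image}, we may subtract an element of the image and assume that $[N]=0$. Then $\rho(u)=0$. By \eqref{eq:DT}, $u=\kappa(d)$ for some $d\in\cD_n$, and $d$ vanishes in $\fN_n$ by Lemma \ref{lem:null}. Clearing denominators, we find that $(au,0)$ is in the image for some odd $a$.

The pair $(2u,0)$ is also in the image, since it comes from twice any class with $\kappa$-value $u$. Therefore $(u,0)$ is in the image.
\end{proof}

\section{Further Results}\label{sec:more}

We first justify the change of summands in Theorem \ref{thm:split}.

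\begin{proposition}\label{prop:nogo}
Let $R$ be a suspension of $\ksp$ or $\tko$. Then $R$ is not a retract of the unlocalized spectrum $\MH$. Moreover, $R_{(2)}$ is not the underlying spectrum of an $\MS$-module retract of $\MH_{(2)}$.
\end{proposition}

\begin{proof}
Away from $2$, the spectrum $R$ is a suspension of $\ko$. Its rational homology has dimension at most one in each degree, whereas its mod $3$ homology has unbounded dimension. So $H_*(R;\Z)$ has $3$-torsion. There is none in $H_*(\MH;\Z)\cong H_*(B\mathrm{Spin}\times BSO_3;\Z)$, which proves the first assertion.

By Lemma \ref{lem:odd}, the rational homotopy of a module retract is projective over $\Os_*\otimes\Q$. Being bounded below, it is free. So it is zero or has unbounded dimensions, and neither holds for $R$.
\end{proof}

The splitting also shows how much $K$-theory is contained in spin$^h$ bordism.

\begin{corollary}
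For every spectrum $X$ there is a natural isomorphism
\[
\MH_*(X)\otimes_{\Os_*}\KO_*\cong\bigoplus_{k\ge0}\KSp_*(X).
\]
\end{corollary}

\begin{proof}
Hopkins and Hovey \cite{HH} prove that $\MS_*(-)\otimes_{\Os_*}\KO_*\cong\KO_*(-)$. By Theorem \ref{thm:split}, the left side is therefore $\KO_*(W\wedge X)$. Since $\ko\wedge X_A\simeq H\Z_2$, we have $\KO\wedge X_A\simeq0$, and hence $\KO\wedge\Sigma^4X_I\simeq\KSp$.

The generator of $\pi_0\ksp$ extends over $X_K$, because $\pi_1\ksp=\pi_2\ksp=0$. The resulting $\ko$-module map $\ko\wedge X_K\to\ksp$ is an equivalence with $2$ inverted. It is also an isomorphism on mod $2$ cohomology, where both sides give the cyclic module $A\otimes_{A(1)}K$. Inverting the Bott class gives $\KO\wedge X_K\simeq\KSp$.
\end{proof}

Two refinements are not addressed here. Theorem \ref{thm:gens} does not select a basis for the $H\Z_2$ summands from among the complete intersections. Theorem \ref{thm:module} determines all sums and products in the module $\Oh_*$, but does not give a minimal presentation of it.

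\end{document}
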